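\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\textbf{A Short Proof of the Classification of the\\ One-Dimensional Nonlocal Eigenvalue Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chi, Kong and Wei recently determined, for all $p,r>1$, the number of unstable even eigenvalues of the nonlocal eigenvalue problem
\[
\phi''-\phi+pw^{p-1}\phi-\gamma(p-1)\frac{\int_\R w^{r-1}\phi\,dx}{\int_\R w^r\,dx}\,w^p=\lambda\phi,
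\]
where $w$ is the ground state of $w''-w+w^p=0$ and $\gamma$ is complex. They evaluate a signed spectral measure by means of hypergeometric functions and then estimate its alternating weights. We prove their full theorem without evaluating this measure. The local operator maps each power of $w$ to a combination of two powers of $w$, and this recurrence gives all the signs that are needed. In the difficult range $1<r<(5-p)/2$ it also shows, by a short induction, that the characteristic function can be expressed through the Laplace transform of a nonnegative decreasing kernel of small mass. The argument principle then counts the eigenvalues.
\end{abstract}

\section{Introduction}

The linear stability of a spike in a reaction--diffusion system is often decided by a nonlocal eigenvalue problem (NLEP). This reduction was carried out for the Gierer--Meinhardt system by Wei \cite{Wei99} and by Iron, Ward and Wei \cite{IWW01}, and for the Gray--Scott model by Doelman, Gardner and Kaper \cite{DGK98}. The book \cite{WWbook} describes many further applications.

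The subject of this paper is the problem
\begin{equation}\label{nlep}
L_\gamma\phi:=L_0\phi-\gamma(p-1)\frac{\int_\R w^{r-1}\phi\,dx}{\int_\R w^r\,dx}\,w^p=\lambda\phi,
\qquad L_0:=\partial_x^2-1+pw^{p-1},
\end{equation}
with $p,r>1$ and $\gamma\in\C$. The operators act on the even functions in $L^2(\R;\C)$, their domain consists of the even functions in $H^2(\R;\C)$, and
\[
w(x)=\Bigl(\frac{p+1}2\Bigr)^{1/(p-1)}\sech^{2/(p-1)}\Bigl(\frac{p-1}2x\Bigr)
\]
solves $w''-w+w^p=0$. In general $L_\gamma$ is not self-adjoint, even for real $\gamma$.

The classical stability results concern $r=2$ and $r=p+1$ \cite{Wei99,WWbook}. Wei and Zhang \cite{WZ01} found sufficient conditions for intermediate $r$, and Wei and Winter \cite{WW03} studied $r=p$. The solvable case $r=(p+3)/2$ was used by de Groen and Karadzhov \cite{dGK02} and by Nec and Ward \cite{NW13}. Chi, Kong and Wei \cite{CKW} then settled the problem for all $p,r>1$ and $\Re\gamma\ge0$. Theirs is the only proof of the general result that we know of.

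The proof in \cite{CKW} writes the characteristic function of \eqref{nlep} as the Cauchy transform of a signed measure, whose atoms and density are computed from hypergeometric eigenfunctions. When $1<r<(5-p)/2$, this measure can change sign arbitrarily often as $p\downarrow1$. The main step of \cite{CKW} controls two cumulative sums of the measure. It combines bounds on the ratios of consecutive atoms, two sign-change arguments and an inequality of Wallis type.

Our purpose is to give a simpler proof. We use only the recurrence \eqref{rec} for powers of $w$, which links the exponent $r$ to the exponent $r+p-1$. After the measure is integrated against $e^{st}$, the recurrence becomes a first-order differential equation in $t$ that preserves positivity. The sign changes therefore never have to be followed, and no special functions are needed.

\subsection{Main results}

\begin{definition}
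The operator $L_\gamma$ is \emph{strictly spectrally stable} if its spectrum $\sigma(L_\gamma)$ lies in $\{\Re\lambda\le-\delta\}$ for some $\delta>0$.
\end{definition}

We write $N_+(L_\gamma)$ and $N_0(L_\gamma)$ for the total algebraic multiplicity of the eigenvalues with $\Re\lambda>0$ and with $\Re\lambda=0$, respectively. The characteristic function is
\begin{equation}\label{defG}
G(\lambda):=\frac{p-1}{\int_\R w^r\,dx}\int_\R w^{r-1}(L_0-\lambda)^{-1}w^p\,dx,\qquad\lambda\notin\sigma(L_0).
\end{equation}
The following is Theorem~1.1 of \cite{CKW}. The assumption $\Re\gamma\ge0$ made there plays no role, so we omit it.

\begin{theorem}\label{main}
Let $p,r>1$ and $\gamma\in\C$.
\begin{enumerate}
\item[(i).] Let $r>(p+3)/2$. The equation $\Re(1/G(i\omega))=\Re\gamma$ has at most one solution $\omega>0$. We have $N_+(L_\gamma)=0$ if $\Re\gamma\ge1$, or if this solution exists and
\begin{equation}\label{outside}
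|\Im\gamma|\ge|\Im(1/G(i\omega))|.
\end{equation}
In all other cases $N_+(L_\gamma)=1$. Strict spectral stability holds exactly when $\Re\gamma\ge1$ and $\gamma\ne1$, or when the solution exists and \eqref{outside} is strict.

\item[(ii).] Let $r=(p+3)/2$. Then $G(\lambda)=s_0/(s_0-\lambda)$, where $s_0=(p-1)(p+3)/4$. We have $N_+(L_\gamma)=1$ for $\Re\gamma<1$ and $N_+(L_\gamma)=0$ for $\Re\gamma\ge1$. Strict spectral stability holds exactly when $\Re\gamma>1$. If $\Re\gamma=1$, the spectrum in $\{\Re\lambda\ge0\}$ consists of the algebraically simple eigenvalue $s_0(1-\gamma)$.

\item[(iii).] Let $r<(p+3)/2$. On $[0,\infty)$ the function $\omega\mapsto\Re G(i\omega)$ decreases strictly from $1$ to $0$. If $\gamma\notin\{0,1\}$ and $\Re(1/\gamma)\notin(0,1)$, then $N_+(L_\gamma)=1$. If $\gamma\neq0$ and $\Re(1/\gamma)=\Re G(i\omega)$ with $\omega>0$, then
\begin{equation}\label{table}
N_+(L_\gamma)=\begin{cases}
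0,&|\Im(1/\gamma)|\le\Im G(i\omega),\\
2,&|\Im(1/\gamma)|<-\Im G(i\omega),\\
1,&\text{otherwise}.
\end{cases}
\end{equation}
Strict spectral stability holds exactly when $\gamma\ne0$ and, with this $\omega$,
\begin{equation}\label{stable}
0<\Re(1/\gamma)<1,\qquad|\Im(1/\gamma)|<\Im G(i\omega).
\end{equation}
For $r\ge(p-1)/2$, the function $\Im G(i\omega)$ is positive on $(0,\infty)$. For $r<(p-1)/2$, it has a single positive zero $\omega_H$, and it is negative on $(0,\omega_H)$ and positive on $(\omega_H,\infty)$. In that case $\gamma_H:=1/\Re G(i\omega_H)>1$, and the first condition in \eqref{stable} can be replaced by $0<\Re(1/\gamma)<1/\gamma_H$.

\item[(iv).] We have $\ker L_1=\operatorname{span}\{w\}$ and $\sigma(L_1)\cap i\R=\{0\}$. The algebraic multiplicity of $0$ is two if $r=(p-1)/2$ and one otherwise. Moreover, $N_+(L_1)=0$ for $r\ge(p-1)/2$ and $N_+(L_1)=1$ for $r<(p-1)/2$.

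\item[(v).] Let $r=(p-1)/2>1$. Then $G''(0)>0>G'''(0)$, and as $\gamma\to1$ in $\C$ the two eigenvalues near $0$ are
\begin{equation}\label{expansion}
\lambda_\pm=\pm i\sqrt{\frac{2(\gamma-1)}{G''(0)}}+\frac{G'''(0)}{3G''(0)^2}(\gamma-1)+O(|\gamma-1|^{3/2}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
From \cite{CKW} we keep the scaling, the signed measure, the division into parameter ranges, and the plan of studying $\Re G(i\omega)$ and $\Im G(i\omega)$ separately. For $r\ge(5-p)/2$, once the sign of the measure is known, our proofs of Lemmas~\ref{real} and~\ref{imag} are shortened forms of theirs. Counting by winding numbers is standard for NLEPs; see \cite{WardWei,NW13}. The new steps are the derivation of the signs in Lemma~\ref{signs} and the treatment of $r<(5-p)/2$ through Lemma~\ref{kernel}. No result of \cite{CKW} is assumed.
\end{remark}

For real $\gamma$ we recover Corollary~1 of \cite{CKW}.

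\begin{corollary}\label{cor}
If $0\le\gamma<1$, then $N_+(L_\gamma)=1$ and $N_0(L_\gamma)=0$. For $\gamma\ge0$, strict spectral stability is equivalent to $\gamma>1$ when $r\ge(p-1)/2$, and to $\gamma>\gamma_H$ when $r<(p-1)/2$. In the second case $N_+(L_\gamma)$ equals $2$ on $(1,\gamma_H)$ and $0$ on $[\gamma_H,\infty)$. At $\gamma_H$ the imaginary eigenvalues are $\pm i\omega_H$. They are algebraically simple and move transversally into the left half-plane as $\gamma$ increases.
\end{corollary}

\section{Preliminaries: A Recurrence for the Local Operator}

In this section we obtain the spectral information on $L_0$ from its action on powers of $w$. Put
\[
\ell=\frac{p+1}{p-1},\quad k=\frac1{\ell-1},\quad q=\frac{2(r-1)}{p-1},\quad f_u(z)=\sech^uz,\quad I_u=\int_0^\infty f_u\,dz\quad(u>0).
\]
The values $q=\ell$ and $q=\ell-2$ correspond to $r=(p+3)/2$ and $r=(5-p)/2$. In the variable $z=kx$, the functions $w$ and $w^{r-1}$ are multiples of $f_{\ell-1}$ and $f_q$, and
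\[
L_0=k^2A,\qquad A=\partial_z^2+\ell(\ell+1)\sech^2z-(\ell-1)^2.
\]
We regard $A$ as a self-adjoint operator in $L^2(0,\infty)$ with the Neumann condition at $0$. Since $f_u''=u^2f_u-u(u+1)f_{u+2}$, we have $I_{u+2}=\frac u{u+1}I_u$ and
\begin{equation}\label{rec}
Af_u=a_uf_u+c_uf_{u+2},\qquad a_u=u^2-(\ell-1)^2,\qquad c_u=(\ell-u)(\ell+u+1).
\end{equation}
This elementary identity also appears in \cite{CKW}; here it will be iterated. Set
\[
e_j=(\ell-2j)^2-(\ell-1)^2,\qquad P_n(s)=\prod_{j=0}^{n-1}(s-e_j),\qquad P_0=1.
\]
Thus $e_0=2\ell-1$, $e_1=3-2\ell$, $e_2=15-6\ell$, and $k^2e_0=s_0$.

Let $E$ be the spectral resolution of $A$, and define the real measures
\[
\mu_u(B)=\langle f_u,E(B)f_{\ell+1}\rangle,\qquad u>0.
\]
By \eqref{rec}, $f_u$ lies in the domain of every power of $A$. Hence $|\mu_u|$ has finite moments of all orders, and
\begin{equation}\label{recmu}
(s-a_u)\,d\mu_u(s)=c_u\,d\mu_{u+2}(s).
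\end{equation}

\begin{lemma}\label{signs}
The following statements hold.
\begin{enumerate}
\item[(a)] $\sigma(A)\subset(-\infty,a_0]\cup\{e_j:0\le j<\ell/2\}$. In particular, the only nonnegative point of $\sigma(A)$ is the simple eigenvalue $e_0$, with eigenfunction $f_\ell$.
\item[(b)] If $u>\ell$, then $\mu_u$ is a positive measure with support $\sigma(A)$.
\item[(c)] If $n\ge0$, $u>0$ and $\ell-2n\le u<\ell-2n+2$, then $P_n\,d\mu_u\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi_s$ solve the differential equation $A\psi=s\psi$ with $\psi(0)=1$ and $\psi'(0)=0$. Weyl's expansion theorem (\cite[Chapter~9]{CL}, \cite[Section~9.3]{Teschl}) gives a positive measure $\varrho$ with support $\sigma(A)$ such that $f\mapsto\int_0^\infty f\psi_s\,dz$ extends to a unitary map onto $L^2(\varrho)$, under which $A$ becomes multiplication by $s$.

Since $\sech^2z$ decays exponentially, the essential spectrum of $A$ is $(-\infty,a_0]$, and $\psi_s,\psi_s'=O(1+z)$ for each $s\in\sigma(A)$. For such $s$ the integral $T_u(s)=\int_0^\infty f_u\psi_s\,dz$ converges and is continuous in $u>0$. By unitarity, and by \eqref{rec} and integration by parts,
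\begin{equation}\label{recT}
d\mu_u=T_uT_{\ell+1}\,d\varrho,\qquad(s-a_u)T_u(s)=c_uT_{u+2}(s).
\end{equation}
As $u\to\infty$, the probability densities $f_u/I_u$ concentrate at $z=0$. Since $f_1\psi_s$ is bounded and continuous, $T_{u+1}(s)/I_u\to1$. Therefore, for each $s\in\sigma(A)$,
\begin{equation}\label{large}
T_u(s)>0\quad\text{for all sufficiently large }u.
\end{equation}

(a) Let $s=a_u\in\sigma(A)$ with $u>0$. If none of $c_u,c_{u+2},\dots$ vanished, \eqref{recT} would give $T_{u+2}(s)=T_{u+4}(s)=\dots=0$, contrary to \eqref{large}. So $u+2j=\ell$ for some $j\ge0$. Finally $Af_\ell=e_0f_\ell$, and every eigenfunction for $e_0$ is a multiple of $\psi_{e_0}$.

(b) For $u>\ell$, both $s-a_u$ and $c_u$ are negative. Hence $T_u(s),T_{u+2}(s),\dots$ have the same sign, which is positive by \eqref{large}. This applies in particular to $T_{\ell+1}$.

(c) We show by induction on $n$ that $P_nT_u\ge0$ on $\sigma(A)$. By continuity in $u$ we may assume $u>\ell-2n$, so the case $n=0$ has just been proved. Let $n\ge1$, $s\in\sigma(A)$ and $P_n(s)\ne0$. Then $c_u>0$, and $s<a_u<e_{n-1}$ by (a). Thus
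\[
P_n(s)T_u(s)=c_u\,\frac{s-e_{n-1}}{s-a_u}\,P_{n-1}(s)T_{u+2}(s)\ge0.\qedhere
\]
\end{proof}

Since $(p-1)w^p=L_0w$ and $Af_{\ell-1}=2\ell f_{\ell+1}$, definition \eqref{defG} becomes
\begin{equation}\label{defg}
g(\lambda):=G(k^2\lambda)=\int\frac{d\mu(s)}{s-\lambda},\qquad\mu:=\frac{2\ell}{I_{q+\ell-1}}\,\mu_q.
\end{equation}
The functions $f_q$, $f_\ell$ and $f_{\ell+1}$ are positive, so $\mu(\{e_0\})>0$, and $G$ has a simple pole at $s_0$. Statements about signs and monotonicity are the same for $g$ and $G$.

\section{Eigenvalue Counting and Moment Identities}

In this section we express $N_+(L_\gamma)$ as a winding number and compute the moments used later. Let $\Gamma$ be the closed curve $\omega\mapsto G(i\omega)$, $-\infty\le\omega\le\infty$, which begins and ends at $0$. Note that $G(-i\omega)=\overline{G(i\omega)}$.

\begin{lemma}\label{count}
Let $\gamma\in\C$ and $D_\gamma(\lambda)=(s_0-\lambda)(1-\gamma G(\lambda))$.
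\begin{enumerate}
\item[(a)] In $\{\Re\lambda\ge0\}$ the spectrum of $L_\gamma$ consists of the zeros of $D_\gamma$, and algebraic multiplicity equals order of vanishing. Strict spectral stability is equivalent to $N_+(L_\gamma)=N_0(L_\gamma)=0$.
\item[(b)] If $\gamma\ne0$, then $N_0(L_\gamma)=0$ exactly when $1/\gamma\notin\Gamma$, and in that case
\[
N_+(L_\gamma)=1-\ind(\Gamma,1/\gamma).
\]
\item[(c)] For all $\gamma'$ sufficiently close to $\gamma$,
\[
N_+(L_\gamma)\le N_+(L_{\gamma'})\le N_+(L_\gamma)+N_0(L_\gamma).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $s_0$ is the only point of $\sigma(L_0)$ in $\Pi=\{\Re\lambda\ge-\delta\}$. Since $G(\lambda)\to0$ as $\lambda\to\infty$ in $\Pi$, the function $D_\gamma$ has finitely many zeros in $\Pi$, and they remain bounded when $\gamma$ does.

The perturbation $L_\gamma-L_0$ has rank at most one and determinant $1-\gamma G$. The Weinstein--Aronszajn formula \cite[Chapter~IV, Theorem~6.2]{Kato} says that $L_\gamma$ then has only isolated eigenvalues in $\Pi$, and that at each point the algebraic multiplicity for $L_\gamma$ is the one for $L_0$ plus the order of the determinant, poles counting negatively. This proves (a), and (c) follows from Rouch\'e's theorem.

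For $\gamma\ne0$ we have $D_\gamma(s_0)\ne0$, so the zeros of $D_\gamma$ are those of $G-1/\gamma$. This function has one pole in the right half-plane, whose boundary is traversed clockwise as $\omega$ increases. The argument principle gives (b).
\end{proof}

Write $M_0=\int d\mu$, $M_1=\int s\,d\mu$ and $m_n(u)=\int P_n\,d\mu_u$.

\begin{lemma}\label{moments}
We have
\begin{equation}\label{G0}
G(0)=1,\qquad G'(0)=\frac1{p-1}-\frac1{2r},
\end{equation}
and, for $n\ge0$ and $u>0$,
\begin{equation}\label{product}
m_n(u)=I_{\ell+u+1}\prod_{j=0}^{n-1}(2j+1)^2\frac{\ell-u-2j}{\ell+u+2j+2}.
\end{equation}
In particular,
\begin{equation}\label{M01}
M_0=2\ell\,\frac{\ell+q-1}{\ell+q}>0,\qquad M_1=M_0\Bigl(e_0+\frac{\ell-q}{\ell+q+2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The familiar identities $L_0w=(p-1)w^p$ and $L_0\bigl(\frac w{p-1}+\frac{xw'}2\bigr)=w$ give $G(0)=1$ and $G'(0)\int w^r=\int w^{r-1}\bigl(\frac w{p-1}+\frac{xw'}2\bigr)$. Integration by parts yields \eqref{G0}.

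Formula \eqref{product} is clear for $n=0$. If it holds for $n$ and all $u$, then \eqref{recmu} and $I_{\ell+u+3}=\frac{\ell+u+1}{\ell+u+2}I_{\ell+u+1}$ give
\begin{align*}
m_{n+1}(u)&=c_um_n(u+2)-(e_n-a_u)m_n(u)\\
&=(\ell-u-2n)\Bigl[\frac{(\ell+u+1)^2}{\ell+u+2n+2}-(\ell+u-2n)\Bigr]m_n(u).
\end{align*}
The bracket equals $(2n+1)^2/(\ell+u+2n+2)$, which completes the induction. The cases $n=0,1$ give \eqref{M01}.
\end{proof}

\begin{remark}
Formula \eqref{product} was suggested by Wilson's beta integral \cite{Wilson}. Indeed, the density found in \cite{CKW} is a Wilson weight, as one expects from Koornwinder's work \cite{Koornwinder} on the Jacobi transform. The proofs do not use this connection.
\end{remark}

\section{Sign and Monotonicity on the Imaginary Axis}

In this section we determine the shape of $\Gamma$. For $q\ge\ell-2$, Lemma~\ref{signs} shows that $\mu$ has one sign on $(-\infty,0)$. The next lemma, which is the main step of the paper, covers the remaining range.

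\begin{lemma}\label{kernel}
Let $0<q<\ell-2$, and define
\[
K(t)=\int(s^2-e_0^2)\,e^{st}\,d\mu(s),\qquad t\ge0.
\]
Then, for $\Re\lambda>e_1$,
\begin{equation}\label{laplace}
(e_0^2-\lambda^2)\,g(\lambda)=M_1+M_0\lambda+\int_0^\infty e^{-\lambda t}K(t)\,dt.
\end{equation}
Moreover,
\begin{equation}\label{Kbounds}
K\ge0,\qquad K'\le-\frac\ell2K,\qquad\int_0^\infty K\,dt<\frac{e_0^2}4.
\end{equation}
\end{lemma}

\begin{proof}
Here $\ell>2$, so all points of $\sigma(A)$ other than $e_0$ satisfy
\begin{equation}\label{gap}
s\le e_1=3-2\ell<-\ell/2.
\end{equation}
Hence $K(t),K'(t)=O(e^{e_1t})$. Formula \eqref{laplace} follows by integrating the identity
\[
\frac{e_0^2-\lambda^2}{s-\lambda}=s+\lambda+\frac{s^2-e_0^2}{\lambda-s}
\]
against $\mu$.

\medskip
\textbf{Step 1: Propagation of positivity.} Fix $n\in\{1,2\}$. We claim that
\begin{equation}\label{claim}
Y_{n,u}(t):=\int\Bigl(-s-\frac\ell2\Bigr)P_n(s)\,e^{st}\,d\mu_u(s)\ge0
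\qquad(t\ge0,\ \ 0<u<\ell-2n+2).
\end{equation}
For $u\ge\ell-2n$ this follows from Lemma~\ref{signs}(c), \eqref{gap} and $P_n(e_0)=0$. By induction in steps of two, it remains to prove the claim for $0<u<\ell-2n$, assuming it for $u+2$. Since $c_u>0$, \eqref{recmu} gives
\[
Y_{n,u}'=a_uY_{n,u}+c_uY_{n,u+2}\ge a_uY_{n,u}.
\]
Thus $Y_{n,u}(t)\ge e^{a_ut}Y_{n,u}(0)$, and only the initial value has to be checked. By \eqref{product} and $\ell>2n$, we have $m_n(u)>0$ and
\[
\frac{m_{n+1}(u)}{m_n(u)}=(2n+1)^2\frac{\ell-u-2n}{\ell+u+2n+2}\le\Bigl(n+\frac12\Bigr)(\ell-2n).
\]
Consequently
\[
\frac{Y_{n,u}(0)}{m_n(u)}=-e_n-\frac\ell2-\frac{m_{n+1}(u)}{m_n(u)}\ge
\begin{cases}0,&n=1,\\3\ell-5>0,&n=2,\end{cases}
\]
which proves \eqref{claim}.

\medskip
\textbf{Step 2: The bounds on $K$.} Since $e_0+e_1=2$, we have $s^2-e_0^2=P_2(s)+2P_1(s)$. So $-K'-\frac\ell2K$ is a positive multiple of $Y_{2,q}+2Y_{1,q}\ge0$. The function $e^{\ell t/2}K(t)$ is therefore nonincreasing. It tends to $0$ by \eqref{gap}, so $K\ge0$.

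Finally, \eqref{M01} and $0<q<\ell-2$ give $M_0>2\ell-2=e_0-1$ and
\[
M_1>(e_0-1)\Bigl(e_0+\frac1\ell\Bigr)>e_0^2-e_0+1.
\]
Taking $\lambda=0$ in \eqref{laplace}, we obtain $\int_0^\infty K\,dt=e_0^2-M_1<e_0-1\le e_0^2/4$.
\end{proof}

We now treat the real part.

\begin{lemma}\label{real}
If $q<\ell$, then $\frac d{d\omega}\Re G(i\omega)<0$ for $\omega>0$. If $q>\ell$, then $G(i\omega)\ne0$ and $\Re(1/G(i\omega))$ is strictly decreasing for $\omega\ge0$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $q>\ell$.} By Lemma~\ref{signs}(b), $g$ maps the upper half-plane into itself, and so does $-1/g$. Nevanlinna's theorem \cite[Chapter~II]{Donoghue} gives
\[
-\frac1{g(\lambda)}=\alpha+\beta\lambda+\int\Bigl(\frac1{s-\lambda}-\frac s{1+s^2}\Bigr)d\nu(s),
\]
where $\alpha\in\R$, $\beta\ge0$, $\nu\ge0$, $\int(1+s^2)^{-1}d\nu<\infty$, and $\nu$ vanishes on any open interval where $1/g$ is real and analytic. Now $g$ increases from $1$ on $[0,e_0)$, has a pole at $e_0$, and is negative on $(e_0,\infty)$. So $\operatorname{supp}\nu\subset(-\infty,0)$. Also $\nu\ne0$, because $\mu$ is not a point mass. Using $g(0)=1$, we find
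\[
\Re\frac1{g(i\omega)}=1-\int\frac{\omega^2}{s^2+\omega^2}\,\frac{d\nu(s)}{|s|},
\]
which is strictly decreasing.

\medskip
\textbf{Case 2: $\ell-2\le q<\ell$.} By Lemma~\ref{signs}(c), $\mu\le0$ on $(-\infty,0)$. So $s\,d\mu$ is a nonzero positive measure, and
\[
\frac d{d\omega}\Re g(i\omega)=-2\omega\int\frac{s\,d\mu(s)}{(s^2+\omega^2)^2}<0.
\]

\textbf{Case 3: $0<q<\ell-2$.} By \eqref{laplace} and $g(0)=1$,
\[
\Re g(i\omega)=\frac{e_0^2-U(\omega)}{e_0^2+\omega^2},\qquad U(\omega)=\int_0^\infty(1-\cos\omega t)K(t)\,dt.
\]
Put $\kappa=\int_0^\infty K\,dt$, so that $U\le2\kappa$. We integrate by parts, as in the classical proof that a decreasing function has a nonnegative sine transform. By \eqref{Kbounds},
\[
-\omega U'(\omega)=\int_0^\infty(1-\cos\omega t)(tK)'\,dt
\le\int_0^{2/\ell}(1-\cos\omega t)\Bigl(1-\frac{\ell t}2\Bigr)K\,dt
\le\kappa\min\Bigl\{2,\frac{\omega^2}{2\ell^2}\Bigr\}.
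\]
For the second entry of the minimum we used $1-\cos\omega t\le\omega^2t^2/2$ and $\theta^2(1-\theta)\le1/4$, with $\theta=\ell t/2\in[0,1]$. Since $e_0<2\ell$ and $\kappa<e_0^2/4$,
\begin{align*}
\frac{(e_0^2+\omega^2)^2}\omega\,\frac d{d\omega}\Re g(i\omega)
&=2U-\omega U'-e_0^2\frac{U'}\omega-2e_0^2\\
&\le4\kappa+2\kappa+2\kappa-2e_0^2<0.\qedhere
\end{align*}
\end{proof}

For the imaginary part, write
\[
\Im g(i\omega)=\omega H(\omega^2),\qquad H(y)=\int\frac{d\mu(s)}{s^2+y}.
\]
By \eqref{G0}, $H(0)=g'(0)$ has the sign of $r-(p-1)/2$.

\begin{lemma}\label{imag}
If $r\ge(p-1)/2$, then $\Im G(i\omega)>0$ for all $\omega>0$. If $r<(p-1)/2$, there is $\omega_H>0$ such that $\Im G(i\omega)$ has the sign of $\omega-\omega_H$ for all $\omega>0$, and $\Re G'(i\omega_H)>0$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $q\ge\ell$.} Here $r>(p-1)/2$, and $H>0$ because $\mu$ is positive.

\medskip
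\textbf{Case 2: $\ell-2\le q<\ell$.} Since $\mu\le0$ away from $e_0$,
\begin{equation}\label{slope}
\frac d{dy}\bigl[(e_0^2+y)^2H(y)\bigr]=M_0-\int\Bigl(\frac{s^2-e_0^2}{s^2+y}\Bigr)^2d\mu(s)\ge M_0>0\qquad(y\ge0).
\end{equation}
If $H(0)\ge0$, it follows that $H>0$ on $(0,\infty)$. If $H(0)<0$, then $H$ has exactly one positive zero, and $H'>0$ there. The last assertion follows from $\Re G'(i\omega)=\frac d{d\omega}\Im G(i\omega)$.

\medskip
\textbf{Case 3: $0<q<\ell-2$.} Here $p<3$, so $r>1>(p-1)/2$ and $g'(0)>0$. Differentiating \eqref{laplace} at $0$ gives $M_0=e_0^2g'(0)+\int_0^\infty tK\,dt$. Hence, by \eqref{laplace} again,
\[
(e_0^2+\omega^2)\,\Im g(i\omega)=e_0^2g'(0)\,\omega+\int_0^\infty(\omega t-\sin\omega t)K(t)\,dt>0.\qedhere
\]
\end{proof}

\section{Spectral Analysis of the NLEP}

In this section we deduce Theorem~\ref{main}. We begin with the threshold $r=(p-1)/2$, where $G'(0)=0$.

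\begin{lemma}\label{critical}
If $r=(p-1)/2>1$, then $G''(0)>0>G'''(0)$ and \eqref{expansion} holds.
\end{lemma}

\begin{proof}
Here $p>3$, so $\ell-2<0<q<\ell$. Since $s\,d\mu$ is a nonzero positive measure, $g''(0)=2\int s^{-3}d\mu>0$. Since $H(0)=0$, \eqref{slope} gives $g'''(0)=-6H'(0)<0$. Near $\lambda=0$ we can therefore write
\[
\frac1{G(\lambda)}=1-\frac{G''(0)}2\chi(\lambda)^2,\qquad\chi(\lambda)=\lambda+\frac{G'''(0)}{6G''(0)}\lambda^2+O(\lambda^3),
\]
with $\chi$ analytic and invertible. By the proof of Lemma~\ref{count}, the eigenvalues near $0$ are the solutions of $1/G(\lambda)=\gamma$. They are
\[
\chi^{-1}(\tau)=\tau-\frac{G'''(0)}{6G''(0)}\tau^2+O(\tau^3),\qquad\tau=\pm i\sqrt{\frac{2(\gamma-1)}{G''(0)}},
\]
which is \eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{count}, $L_\gamma$ is strictly spectrally stable exactly when $N_+(L_\gamma)=0$ and $1/\gamma\notin\Gamma$; note that $N_+(L_0)=1$. So the stability statements will follow from the counts.

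\medskip
\noindent\textbf{The case $r<(p+3)/2$.} The properties of $G(i\omega)$ and $\gamma_H$ listed in (iii) follow from Lemmas~\ref{real} and~\ref{imag}, together with $G(0)=1$ and $G(i\omega)\to0$. Thus $\Gamma$ consists of two graphs over $[0,1]$. It runs from $0$ to $1$ through the points $\overline{G(i\omega)}$, $\omega>0$, and returns through the points $G(i\omega)$. Its winding number about $\zeta\notin\Gamma$ is therefore the sign of $\Im G(i\omega)$ if
\[
\Re\zeta=\Re G(i\omega)\quad\text{and}\quad|\Im\zeta|<|\Im G(i\omega)|\quad\text{for some }\omega>0,
\]
and is zero otherwise. Lemma~\ref{count}(b) gives the stated counts whenever $1/\gamma\notin\Gamma$.

Now let $1/\gamma=G(\pm i\omega)$ with $\omega>0$. If $\Im G(i\omega)\ge0$, then $\Im G(i\omega')>0$ for all $\omega'>\omega$. So $\gamma$ is a limit of points where $N_+=0$, and $N_+(L_\gamma)=0$ by Lemma~\ref{count}(c). If $\Im G(i\omega)<0$, then $\gamma$ is a limit both of points where $N_+=1$ and of points where $N_+=2$. In addition $N_0(L_\gamma)=1$, because by Lemma~\ref{real} the curve $\Gamma$ passes through $1/\gamma$ only once and $G'(\pm i\omega)\ne0$. Lemma~\ref{count}(c) then forces $N_+(L_\gamma)=1$. This proves \eqref{table} and the criterion \eqref{stable}. When $r<(p-1)/2$, the second condition in \eqref{stable} implies $\omega>\omega_H$, that is, $\Re(1/\gamma)<1/\gamma_H$. This proves (iii).

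\medskip
\noindent\textbf{The case $r=(p+3)/2$.} Now $f_q=f_\ell$ is an eigenfunction, so $\mu$ is a point mass at $e_0$. As $G(0)=1$, we get $G(\lambda)=s_0/(s_0-\lambda)$ and $D_\gamma(\lambda)=s_0(1-\gamma)-\lambda$. Lemma~\ref{count}(a) gives (ii).

\medskip
\noindent\textbf{The case $r>(p+3)/2$.} By Lemmas~\ref{real} and~\ref{imag}, the set of $\gamma$ with $N_0(L_\gamma)>0$ has the form
\[
\mathcal C=\{1/G(i\omega):\omega\in\R\}=\{\xi\pm ib(\xi):\xi_\infty<\xi\le1\},
\]
where $-\infty\le\xi_\infty<1$, the function $b$ is continuous, $b(1)=0$, and $b>0$ elsewhere. By Lemma~\ref{count}(c), $N_+$ is constant along paths that avoid $\mathcal C$. Let
\[
\Omega=\{\Re\gamma\ge1,\ \gamma\ne1\}\cup\{\xi_\infty<\Re\gamma<1,\ |\Im\gamma|>b(\Re\gamma)\}.
\]
A point outside $\Omega\cup\mathcal C$ is joined to $(-\infty,1)$ by a vertical segment avoiding $\mathcal C$, so there $N_+(L_\gamma)=N_+(L_0)=1$. A point of $\Omega$ is joined to $\{\Re\gamma>1\}$ by moving away from the real axis and then to the right, so there $N_+(L_\gamma)=N_+(L_2)$. The curve $\Gamma$ goes from $0$ to $1$ in the lower half-plane and returns in the upper one. Hence $\ind(\Gamma,1/2)=1$ and $N_+(L_2)=0$. Finally, $\mathcal C\subset\overline\Omega$, so $N_+=0$ on $\mathcal C$ by Lemma~\ref{count}(c). This proves (i).

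\medskip
\noindent\textbf{The value $\gamma=1$.} If $L_1\phi=0$, then $L_0\phi$ is a multiple of $w^p$, so $\phi$ is a multiple of $w$. Conversely, $L_1w=0$. For real $\omega\ne0$ we have $G(i\omega)\ne1$, by Lemma~\ref{real} if $q<\ell$ and by Lemma~\ref{imag} if $q\ge\ell$. The order of the zero of $1-G$ at $0$ is given by \eqref{G0} and Lemma~\ref{critical}.

It remains to find $N_+(L_1)$, for which we use the counts above at real $\gamma$ near $1$. If $r\ge(p-1)/2$, then $N_+=0$ to the right of $1$, so $N_+(L_1)=0$ by Lemma~\ref{count}(c). If $r<(p-1)/2$, then $N_+=1$ to the left of $1$ and $N_+=2$ to the right, while $N_0(L_1)=1$. The same lemma gives $N_+(L_1)=1$. This proves (iv), and (v) is Lemma~\ref{critical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Lemma~\ref{imag}, $\Gamma$ meets the real axis only at $0$, at $1$ and, when $r<(p-1)/2$, at $1/\gamma_H=G(\pm i\omega_H)$. The counts are those of Theorem~\ref{main}. Since $\Re G'(\pm i\omega_H)>0$, the eigenvalues $\pm i\omega_H$ are algebraically simple. Differentiating $G(\lambda(\gamma))=1/\gamma$ shows that $\lambda'(\gamma_H)=-1/(\gamma_H^2G'(\pm i\omega_H))$ has negative real part.
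\end{proof}

\end{document}
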